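\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{addendum}{Addendum to Theorem 1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\N{\mathcal N}
\def\eps{\varepsilon}\def\om{\bar{\bar\omega}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Higher helicities of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold and Moffatt asked for higher-order helicities that bound the energy of a magnetic field from below. The candidates of Akhmetiev and Melikhov take the value $v(L)(\Phi_1\cdots\Phi_m)^k$ on a field supported in tubes of link type $L$ with fluxes $\Phi_i$, where $v$ is a $k$-satellitable finite type invariant.

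For every such $v$ we find exactly how many derivatives of the field are needed to control this quantity. The number is $2(d-k)/k$, where $d$ is read off from the values of $v$ on singular links. It is zero only for polynomials in the linking numbers, so the finite type case of the Arnold--Moffatt problem has a negative answer. For Melikhov's invariant of $m$-component links it is $4/(m+1)$. In particular, his $3$-component invariant bounds the electric current from below.

The proof uses a classification of all satellitable finite type invariants by weight systems. We also show that for two components they are multiples of powers of the linking number, that for three or more there are infinitely many algebraically independent ones, and that all of them extend to isotopy invariants of arbitrary links of solenoids.
\end{abstract}
\maketitle

\section{Introduction}

All links are tame, oriented and ordered, and lie in $\R^3\subset S^3$. Invariants are real-valued, and $k$ is a positive integer.

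\subsection{Satellitable invariants and magnetic fields}
We use the terminology of \cite{M}. Let $(T_1,\dots,T_m)$ be a tubular neighborhood of a link $L=(K_1,\dots,K_m)$. Choosing in each $T_i$ a knot homologous to $p_iK_i$, we get a {\it $(p_1,\dots,p_m)$-satellite} $L'$ of $L$. An invariant $v$ is {\it $k$-satellitable} if always
\[v(L')=(p_1\cdots p_m)^kv(L),\]
and {\it $k$-braidable} if this holds whenever the chosen knots are closed braids in the $T_i$.

\begin{example}
The linking number is $1$-satellitable. For each $m\ge3$ Melikhov \cite{M} constructed an $(m+1)$-satellitable invariant $\om$ of type $1+\frac{m(m+1)}2$ which is not determined by the linking numbers $l_{ij}=\lk(K_i,K_j)$.
\end{example}

A {\it magnetic field} will be a smooth divergence-free vector field $\xi$ supported in the interior of the unit ball $B\subset\R^3$. Its {\it energy} is $E(\xi)=\frac12\int|\xi|^2$. We say that $\xi$ is {\it carried} by $L$ if we are given a tubular neighborhood $(T_1,\dots,T_m)$ of $L$ in $B$ whose interior contains the support of $\xi$. Nothing is assumed about the shape of the tubes $T_i$. If moreover all nonconstant orbits are parallels of the $K_i$ in the zero framing, then $\xi$ is {\it modeled} on $L$. Let $\xi_i$ be the part of $\xi$ in $T_i$, let $\Phi_i$ be its flux through a meridional disk, and let
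\[I_v(\xi)=v(L)\,(\Phi_1\cdots\Phi_m)^k.\]
This number does not change when the field and the tubes are moved by a volume-preserving isotopy. For $v=\lk$ it is the mutual helicity of two tubes, and Arnold's inequality \cite{Ar}, \cite{FH} gives $|I_v(\xi)|\le CE(\xi)$.

Arnold and Moffatt asked for analogues of the helicity which come from higher-order link invariants and still bound the energy. It is explained in \cite[Appendix A]{M} why such an analogue is expected to equal $I_v$ on fields modeled on links, with $v$ satellitable and of finite type. This is what motivates the search for such invariants in the work of Akhmetiev and Melikhov. The energy bound itself is not examined in \cite{M}.

\begin{problem}[the finite type case of the Arnold--Moffatt problem]\label{AM}
Is there a satellitable finite type invariant $v$, other than a polynomial in the linking numbers, such that $|I_v|$ gives a lower bound for the energy? If not, what does $|I_v|$ bound?
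\end{problem}

\subsection{A sharp inequality}
We extend invariants to singular links by the Vassiliev relation. The {\it valence} of a nonzero finite type invariant $v$ is the largest number of preimages of double points on one component of a singular link $S$ with $v(S)\ne0$. (A self-intersection has two preimages on its component.)

Let $\|\xi\|_j=\sup|\nabla^j\xi|$. For $\alpha=j+\theta$, where $j\in\Z$ and $0\le\theta<1$, we measure the size of $\alpha$ derivatives of $\xi$ by
\[[\xi]_\alpha=\|\xi\|_j^{1-\theta}\,\|\xi\|_{j+1}^\theta.\]

\begin{mainthm}\label{main}
Let $v\ne0$ be a $k$-satellitable finite type invariant of $m$-component links, of valence $d$, and let $\alpha\ge0$. The inequality
\[|I_v(\xi)|\le C\,[\xi_1]_\alpha^k\cdots[\xi_m]_\alpha^k\tag{$*$}\]
holds for all magnetic fields carried by links, with $C$ depending only on $v$ and $\alpha$, if and only if
\[\alpha\ge\alpha(v):=\frac{2(d-k)}k.\]
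Moreover,

(a) for $\alpha<\alpha(v)$ it fails already for fields modeled on links;

(b) $\alpha(v)\ge0$, with equality if and only if $v$ is a polynomial in the linking numbers.
\end{mainthm}

The ``if'' part holds in a stronger form. Let $\delta(x)$ be the distance from $x$ to the complement of the tubes, and let
\[a_i=\Big(\int_{T_i}|\xi|^{3/2}\Big)^{2/3},\qquad b_i(\beta)=\int_{T_i}|\xi|\,\delta^{-\beta}.\]

\begin{addendum}
Let $\alpha=\alpha(v)$. If $\alpha\ge1$, then $|I_v(\xi)|\le C\prod_ib_i(\alpha)^k$. If $\alpha\le1$, then
\[|I_v(\xi)|\le C\prod_i\big(a_i^{1-\alpha}\,b_i(1)^\alpha\big)^k.\]
\end{addendum}

The assertions are proved in the following places.
\begin{itemize}
\item The Addendum and the ``if'' part are proved in \S\ref{upper}, using \S\S\ref{weights}--\ref{polygons}.
\item Part (a), which includes the ``only if'' part, is Proposition \ref{coils}.
\item Part (b) is Corollary \ref{valence}(a).
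\end{itemize}

Taking $\alpha=0$ and multiplying the $\xi_i$ by constants, we get a negative answer to the first question of Problem \ref{AM}.

\begin{corollary}\label{nogo}
Let $v$ be a satellitable finite type invariant which is not a polynomial in the linking numbers. For any $c,\eps>0$ there is a magnetic field $\xi$ modeled on a link such that $|I_v(\xi)|=c$ and $\sup|\xi|<\eps$. Thus no positive function of $|I_v|$ is a lower bound for the energy, or for any $L^q$-norm of the field.
\end{corollary}

On the other hand, $I_v$ does control the electric current $\curl\xi$.

\begin{corollary}\label{current}
If $\alpha=\alpha(v)\le1$ and $3<q<\infty$, then
\[|I_v(\xi)|^{1/km}\le C\,E(\xi)^{(1-\alpha)/2}\,\|\curl\xi\|_{L^q}^\alpha.\]
\end{corollary}

\begin{proof}
We have $a_i\le CE(\xi)^{1/2}$. For $q>3$, Hardy's inequality $\|f/\delta\|_{L^q}\le C\|\nabla f\|_{L^q}$ holds for compactly supported $f$ in any proper open subset of $\R^3$, with $C$ depending only on $q$ \cite{Le}. Hence $b_i(1)\le C\|\nabla\xi\|_{L^q}$. This is at most $C\|\curl\xi\|_{L^q}$ by the Calder\'on--Zygmund inequality.
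\end{proof}

\begin{example}
By Corollary \ref{valence}(b), $\alpha(\om)=\frac4{m+1}$. Hence
\[|\om(L)|\,|\Phi_1\cdots\Phi_m|^{m+1}\le C\,E(\xi)^{m(m-3)/2}\,\|\curl\xi\|_{L^q}^{4m}.\]
For $m=3$ this is a topological lower bound for the current. For $m>3$ it is a lower bound for the energy of fields with bounded current.
\end{example}

\begin{remark}
For an arbitrary magnetic field $\xi$ one can take the supremum of $|I_v|$ over the restrictions of $\xi$ to all systems of $m$ tubes whose boundaries miss the support. This is an invariant of $\xi$. By Theorem \ref{main} it is finite, and Corollary \ref{current} applies to it.
\end{remark}

\subsection{Which invariants are satellitable}
To treat all $v$ at once we have to classify them. Let $Z$ be the Kontsevich integral. The {\it pattern relations} are two explicit families of linear relations on weight systems, defined in \S\ref{weights}.

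\begin{mainthm}\label{class}
The following are equivalent for a finite type invariant $v$:

(i) $v$ is $k$-braidable;

(ii) $v$ is $k$-satellitable;

(iii) $v=W\circ Z$, where $W$ is a weight system satisfying the pattern relations of exponent $k$.
\end{mainthm}

\begin{mainthm}\label{many}
(a) Every $k$-satellitable finite type invariant of $2$-component links is a constant multiple of $\lk^k$.

(b) For each $m\ge3$ there are infinitely many algebraically independent satellitable finite type invariants of $m$-component links.
\end{mainthm}

The invariants in (b) are given explicitly in \S\ref{conway}. For $m=3$ they form a hierarchy which starts with $\om$.

\subsection{Links of solenoids}
Let $\Sigma$ be a disjoint union of $m$ solenoids, that is, of inverse limits of coverings of circles. Let $\pi_r\colon\Sigma\to mS^1$ be its projection to the $r$th stage, and let $q_r$ be the product of the degrees of the $m$ coverings from the $r$th stage to the $0$th.

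\begin{mainthm}\label{sol}
Let $v$ be a $k$-satellitable finite type invariant. For every topological embedding $\Lambda\colon\Sigma\to\R^3$ there is an $\eps>0$ such that $v(L)/q_r^k$ has the same value for all $r$ and all links $L$ with $L\pi_r$ $\eps$-close to $\Lambda$. This value is a locally constant function of $\Lambda$, and so is invariant under homotopy through embeddings.
\end{mainthm}

In \cite[\S14]{M} invariants are extended to all links of solenoids only when they are link homotopy invariants, which $\om$ is not.

\subsection{Earlier work}
The known negative results on the Arnold--Moffatt problem concern differentiable invariants \cite{EPT} and leading asymptotics of finite type invariants of orbits \cite{BM}. Neither covers $I_v$. Akhmetiev, Dvornikov and Smirnov \cite[\S3]{ADS} remark that Akhmetiev's analytic invariant, being of degree $12$ in the field, gives no explicit energy bound. The degree alone does not exclude a bound by $E^6$, whereas Corollary \ref{nogo} does so for $\om$.

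Several ideas are borrowed. Replacing a field by satellites made of long orbits, and counting their crossings by the Hardy--Littlewood--Sobolev inequality, is due to Freedman and He \cite{FH}. Lemma \ref{poly} is a weighted version of Bar-Natan's polynomial bound \cite{BN}. Linked coils like those of \S\ref{sharp} were used in \cite{CKS}, \cite{DE} to produce thick knots with many crossings. For bounds on finite type and Milnor invariants of thick links see \cite{KM}, \cite{KKM}. The eigenspaces of cabling were found in \cite{KSA}, and are used in \cite[\S12]{M} to describe braidability modulo invariants of lower type. The induction in \S\ref{solenoids} adapts the method of \cite{M2}.

\begin{remark}
We do not settle the Arnold--Moffatt problem in its widest sense: invariants that are not of the form $I_v$ with $v$ of finite type are not considered. Also, for $0<\alpha<1$ we do not know whether $[\,\cdot\,]_\alpha$ in ($*$) can be replaced by the smaller H\"older norm.
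\end{remark}

\section{Weight systems}\label{weights}

A {\it weight system} is a linear function on chord diagrams on $m$ circles which satisfies the $4$-term and $1$-term relations and vanishes in large degrees (see \cite{CDM}).

Let $F$ be a free associative algebra, regarded as a Hopf algebra with primitive generators. For $a\in\Z$ let $\psi^a\colon F\to F$ be the $a$th convolution power of the identity. Thus $\psi^0$ is the counit and $\psi^{-1}$ is the antipode. By the Poincar\'e--Birkhoff--Witt theorem $F=\bigoplus F_j$, where $F_j$ is spanned by the symmetrized products of $j$ Lie elements. On $F_j$ the map $\psi^a$ is multiplication by $a^j$. In particular, $\psi^aw$ is a polynomial in $a$ for each $w\in F$.

Let $X$ be a chord diagram with a base point on its $i$th circle. The chord ends on this circle form a word $w$, with one letter for each end. A {\it pattern diagram} is a chord diagram $D$ on one circle whose arcs are labeled by integers $a_1,\dots,a_s$. The chordless one with label $p$ is denoted $(p)$. Define $D\bullet X$ by replacing the $i$th circle of $X$ with $D$ and writing the $s$ tensor factors of
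\[(\psi^{a_1}\otimes\dots\otimes\psi^{a_s})\,\Delta^{(s)}w\]
on its arcs, where $\Delta^{(s)}\colon F\to F^{\otimes s}$ is the iterated coproduct.

In other words, the arc labeled $a$ winds $a$ times around the old circle, and we sum over all lifts of the chord ends, with a factor $-1$ for each end lifted to a strand running backwards. An arc that goes back and forth gives the same result as a monotone one with the same winding number, because the convolution of $\psi^a$ and $\psi^b$ is $\psi^{a+b}$.

The {\it pattern relations of exponent $k$} are
\[W\big((p)\bullet X\big)=p^kW(X),\qquad W(D\bullet X)=0\ \text{ if $D$ has a chord},\]
for all $X$, all $i$, all base points and all labels.

We need the satellite formula for the Kontsevich integral \cite{Su}, \cite{LM} (see also \cite[\S5]{MM}) in the following form. If $L'$ is obtained from $L$ by replacing $K_i$ with a satellite of winding number $p$, then, for suitable framings,
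\[Z(L')=(p)\bullet Z(L)+\sum_Dc_D\,D\bullet Z(L),\tag{1}\]
where every $D$ in the sum has a chord, and there are finitely many terms in each degree. (Indeed, cut $K_i$ open. Then $L'$ is the closure of the product of a pattern tangle and a parallel of the resulting tangle. The integral of the parallel is the signed sum over lifts. All remaining factors can be placed at the cut, and they make up the diagrams $D$.)

\begin{proof}[Proof of Theorem \ref{class}]
By (1), applied to one component at a time, (iii) implies (ii). Clearly (ii) implies (i).

Let $v$ be $k$-braidable of type $n$, with symbol $W$. Suppose first that $D$ has positive labels, with sum $p$, and that $D$ and $X$ have $n$ chords together. Take a braid on $p$ strands whose closure is a knot, and number the strands in the order in which the knot traverses them. Assign the chord ends of $D$ to the strands numbered $0,\,a_1,\,a_1+a_2,\dots$, and for each chord make its two strands intersect by a finger move. This is a singular braid $b$ which realizes $D$ together with its labels.

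Let $S$ be a singular link with chord diagram $X$. Resolve $S$ and $b$ in all possible ways, insert the braid into the blackboard $p$-parallel of the $i$th component, and form the alternating sum of the values of $v$. A crossing change in $S$ becomes a sequence of crossing changes, one for each lift of the chord. So the sum telescopes to $W(D\bullet X)$. On the other hand, by braidability each value is $p^k$ times the value on the resolution of $S$, whatever the resolution of $b$. So the sum is $p^kW(X)$ if $D$ has no chords, and $0$ otherwise.

Thus the pattern relations hold for positive labels. Both of their sides are polynomials in the labels, so they hold for all labels. Hence $W\circ Z$ is $k$-satellitable. Then $v-W\circ Z$ is $k$-braidable of type $n-1$, and (iii) follows by induction.
\end{proof}

\begin{lemma}\label{ends}
Let $W$ satisfy the pattern relations of exponent $k$, and let $W(X)\ne0$. If a circle of $X$ carries $e$ chord ends, and $\sigma$ chords have both ends on it, then $e\ge k+\sigma$.
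\end{lemma}

\begin{proof}
Varying the order of the $e$ ends, we regard $W$ as a linear function on the multilinear part of $F$. By the first relation with $p=2$ it vanishes on $F_j$ for $j\ne k$. Hence $W(y_1\cdots y_k)\ne0$ for some Lie monomials $y_1,\dots,y_k$ which together use each letter once. Products of fewer than $k$ Lie elements lie in $F_0+\dots+F_{k-1}$, so this value does not depend on the order of the factors.

Form a graph whose vertices are the $y_j$ and whose edges are the $\sigma$ chords. Suppose that some component of it uses only ends of these chords, and put its factors first. Then $y_1\cdots y_k$ expands into connected sums $D\#X'$, where $D$ has a chord. But $D\#X'$ is $D\bullet X'$ with labels $0,\dots,0,1$, so $W(y_1\cdots y_k)=0$, a contradiction.

Therefore a component with $a$ vertices and $s\ge a-1$ edges uses at least $2s+1\ge a+s$ letters. It remains to sum over the components.
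\end{proof}

\begin{lemma}\label{self}
Let $v=W\circ Z$ be $k$-satellitable of valence $d$, and let $v(S)\ne0$. Then the chord diagram of $S$ is contained in some $X$ with $W(X)\ne0$, and each component of $S$ has at most $d-k$ self-intersections.
\end{lemma}

\begin{proof}
The integral of a singular link is its chord diagram plus a combination of larger diagrams containing it. This gives the first assertion. Choose such an $X$ with the most chords, and a singular link $S'$ with chord diagram $X$. Then $v(S')=W(X)\ne0$, so each circle of $X$ carries at most $d$ ends. Now apply Lemma \ref{ends}.
\end{proof}

\begin{corollary}\label{valence}
(a) We have $d\ge k$, with equality if and only if $v$ is a polynomial in the linking numbers.

(b) The valence of $\om$ is $m+3$.
\end{corollary}

\begin{proof}[Proof. (a)]
The inequality follows from Lemma \ref{self}. If $d=k$, then $v$ is of type at most $km/2$, and a $k$-satellitable invariant of such type is a polynomial in the linking numbers \cite[Corollary 1.27]{M}. Conversely, in a $k$-satellitable polynomial in the $l_{ij}$ every monomial contains each index exactly $k$ times. So its valence is $k$.
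\end{proof}

\begin{proof}[(b)]
Here $k=m+1$ and the type is $1+km/2$. A diagram with $W(X)\ne0$ thus has at most $km+2$ ends, and at least $k$ on each circle. So $d\le k+2$. The proof of \cite[Proposition 11.6]{M} exhibits a singular link with $m+3$ preimages of double points on one component and with $\om\ne0$.
\end{proof}

\section{Diagrams with few crossings}

Fix numbers $r_i\ge1$ and $g_i\ge1$. Let us call a diagram of a link or of a singular link {\it $N$-admissible} if the $i$th and $j$th components cross at most $Nr_ir_j$ times for $i\ne j$, and the $i$th component crosses itself at most $Ng_ir_i^2$ times. The next lemma says that an excess $g_i$ of self-crossings enters only with the exponent $d-k$.

\begin{lemma}\label{poly}
Let $v$ be a $k$-satellitable finite type invariant of valence $d$. If $L$ has an $N$-admissible diagram, then
\[|v(L)|\le C\prod_ir_i^{\,d}g_i^{\,d-k},\]
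where $C$ depends only on $v$ and $N$.
\end{lemma}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $v$ and $N$. Let $S$ be a singular link whose $i$th component has $e_i$ preimages of double points and $\sigma_i$ self-intersections, and put
\[w(S)=\prod_ir_i^{\,d-e_i}g_i^{\,d-k-\sigma_i}.\]
We show that $|v(S)|\le Cw(S)$ if $S$ has an $N$-admissible diagram. We use downward induction on the number of double points, for all $N$ simultaneously. We may assume that $v(S)\ne0$. Then the number of double points is bounded, and $w(S)\ge1$ by Lemma \ref{self}.

By the induction hypothesis, switching a crossing between distinct components changes $v$ by at most $Cw(S)/(r_ir_j)$, and switching a self-crossing changes it by at most $Cw(S)/(g_ir_i^2)$. So switching any set of crossings changes $v$ by at most $Cw(S)$. It therefore suffices to reach a diagram with a bounded number of crossings by a bounded number of such switchings and of isotopies, through diagrams that are $N'$-admissible with $N'$ bounded. Indeed, on the final singular link $|v|\le C\le Cw(S)$.

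Enclose each double point, and one more point of each component, in a small disk. The arcs of the diagram outside the disks will be called {\it edges}. Their number is bounded. We can switch the crossings of an edge so that it is descending and lies above all other edges. After that it can be {\it rerouted} by an isotopy along any path with the same ends.

{\it Step 1.} In the projection of the $i$th component choose a tree which connects the disks on this component and has leaves only at disks. It has a bounded number of branch points. Reroute the edges of this component one by one along the tree, going around the disks on the way, so that the new edges cross each other only near the disks and the branch points, a bounded number of times. At every stage each old crossing gives rise to a bounded number of crossings between the same components, and there is a bounded number of others. Do this for each $i$.

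Now each component has a bounded number of self-crossings. Write $r(e)=r_i$ for an edge $e$ of the $i$th component. Then any edges $e$ and $f$, distinct or not, cross at most $N'r(e)r(f)$ times. We will preserve this property.

{\it Step 2.} Take an edge $e$ with the least $r(e)$. If both of its ends lie on one disk, reroute it along the boundary of that disk, and enlarge the disk to absorb it. Otherwise reroute it along the simple arc obtained by erasing its loops. Then slide one of its two disks along it, above the rest of the diagram, and merge the two disks. The other edges $f$ that end on the moving disk get prolonged along $e$. The new parts of such an $f$ cross an edge $f'$ at most $2N'r(e)r(f')\le2N'r(f)r(f')$ times.

In either case the number of edges drops, and the number of crossings inside the disks stays bounded. Repeat until no edges remain.
\end{proof}

\section{Polygons in flux tubes}\label{polygons}

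Let $\xi$ be carried by $L$, with all $\Phi_i\ne0$. The tubes may be very thin in places, so $\xi$ gives no obvious control of a diagram of $L$. We will instead control a diagram of a satellite of $L$, whose winding numbers we do not prescribe.

Write $\delta_x=\delta(x)$. Let $\N$ be a maximal subset of the interior of the tubes such that the open balls $B_x=B(x,\delta_x/100)$, $x\in\N$, are disjoint. Let $B_x^*=B(x,\delta_x/10)$. Since $\delta$ is $1$-Lipschitz, the balls $B(x,\delta_x/40)$ cover the interior of the tubes. For the same reason the balls $B_x^*$ have universally bounded overlap, and only finitely many of them meet a compact subset of the interior.

A {\it cycle} in $T_i$ is a closed polygon with distinct vertices in $\N\cap T_i$, in which the vertex following $x$ lies in $B_x^*$. We denote by $p(\gamma)$ the winding number of a cycle $\gamma$ in $T_i$, and by $1_\gamma$ the indicator function of its set of vertices. For $x\in\N$ let
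\[\phi(x)=\frac1{\delta_x}\int_{B_x^*}|\xi|.\]

\begin{lemma}\label{random}
There is a random cycle $\gamma$ in $T_i$, taking finitely many values, such that $p(\gamma)>0$ and
\[\E\,\frac{1_\gamma(x)}{p(\gamma)}\le\frac{50\,\phi(x)}{|\Phi_i|}\quad\text{for all }x\in\N\cap T_i.\]
\end{lemma}

\begin{proof}
Reversing $\xi$ if necessary, assume that $\Phi_i>0$. Let $\theta$ be a closed $1$-form on $T_i$ with period $1$. Then $\int_{T_i}\theta(\xi)=\Phi_i$. Let $Q$ be a compact solid torus in the interior of $T_i$ containing the support of $\xi_i$. For $y\in Q$ let $c_{y,t}$ be the orbit of $y$ during time $t$, closed up by a path in $Q$ of length bounded independently of $y$ and $t$.

Subdivide $c_{y,t}$ at points $y_0,y_1,\dots$ so that the arc starting at $y_j$ has length $\delta(y_j)/40$, except that the last arc may be shorter. Choose $x_j\in\N$ with $|x_j-y_j|<\delta(x_j)/40$. By the Lipschitz property, the $j$th arc and the point $x_{j+1}$ lie in $B^*_{x_j}$, and each arc but the last is longer than $\delta(x_j)/50$. Hence the closed walk $x_0,x_1,\dots$ is homotopic to $c_{y,t}$ in $T_i$. It visits a point $x$ at most
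\[1+50\operatorname{length}(c_{y,t}\cap B_x^*)/\delta_x\]
times, where the length is counted with multiplicity.

Split the walk into cycles, making all choices measurably in $y$. Only finitely many cycles can occur. Let $\lambda_t(\gamma)$ be the integral over $y\in Q$ of the multiplicity of $\gamma$, divided by $t$. Since the flow preserves volume,
\[\sum_\gamma\lambda_t(\gamma)p(\gamma)=\Phi_i+O(1/t),\qquad\sum_\gamma\lambda_t(\gamma)1_\gamma(x)\le50\,\phi(x)+O(1/t).\]
Let $\lambda$ be a limit point of the $\lambda_t$ as $t\to\infty$. Choose $\gamma$ among the cycles with $p(\gamma)>0$, with probability proportional to $\lambda(\gamma)p(\gamma)$. The normalizing sum is at least $\Phi_i$, and the assertion follows.
\end{proof}

For functions $\mu,\nu\ge0$ on $\N$ let
\[\langle\mu,\nu\rangle=\sum_{x\ne y}\mu(x)\nu(y)\frac{\delta_x\delta_y}{|x-y|^2},\qquad\|\mu\|=\Big(\sum_x\mu(x)^{3/2}\Big)^{2/3}.\]

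\begin{lemma}\label{hls}
(a) For $x\ne y$, a segment in $B_x^*$ crosses a segment in $B_y^*$ in a random projection with probability at most $C\delta_x\delta_y/|x-y|^2$.

(b) $\langle\mu,\nu\rangle\le C\|\mu\|\,\|\nu\|$.
\end{lemma}

\begin{proof}[Proof. (a)]
If $|x-y|<\frac12\max(\delta_x,\delta_y)$, then both $\delta_x$ and $\delta_y$ exceed $|x-y|$, and there is nothing to prove. Otherwise the segments are at distance at least $\frac35|x-y|$. The area of the image of their Gauss map is at most the product of their lengths divided by the square of this distance.
\end{proof}

\begin{proof}[(b)]
Let $f_\mu$ equal $\mu(x)\delta_x^{-2}$ on each $B_x$ and $0$ elsewhere. Then $\|f_\mu\|_{L^{3/2}}$ is a constant multiple of $\|\mu\|$. The balls are disjoint, so $|x'-y'|\le2|x-y|$ for $x'\in B_x$ and $y'\in B_y$. Hence
\[\langle\mu,\nu\rangle\le C\iint\frac{f_\mu(x')f_\nu(y')}{|x'-y'|^2}\,dx'dy'\le C\|f_\mu\|_{L^{3/2}}\|f_\nu\|_{L^{3/2}}\]
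by the Hardy--Littlewood--Sobolev inequality.
\end{proof}

\begin{proposition}\label{good}
Let $\beta\ge1$. There are a $(p_1,\dots,p_m)$-satellite $L'$ of $L$ with all $p_i>0$, and numbers $R_i\ge1$, with the following properties. Put $t_i=p_i/|\Phi_i|$ and $\rho_i=\min(t_ia_i,\,R_i^{2/3})$. Then

(a) $R_i\le C\big(t_ib_i(\beta)\big)^{3/(2+\beta)}$;

(b) $L'$ has a diagram in which the $i$th and $j$th components cross at most $C\rho_i\rho_j$ times for $i\ne j$, and the $i$th component crosses itself at most $CR_i^{4/3}$ times.

\noindent Here $C$ depends only on $m$ and $\beta$.
\end{proposition}

\begin{proof}
Take independent random cycles $\gamma_i$ from Lemma \ref{random}. Let $p_i=p(\gamma_i)$, and let $R_i$ be the number of vertices of $\gamma_i$. Let $\phi_i$ be the restriction of $\phi$ to $T_i$. By H\"older's inequality and bounded overlap,
\[\|\phi_i\|\le Ca_i,\qquad\sum_x\phi_i(x)\delta_x^{1-\beta}\le Cb_i(\beta).\]
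The lemma says that $\E(1_{\gamma_i}/t_i)\le50\phi_i$. Also $\|1_{\gamma_i}\|=R_i^{2/3}$. Hence
\[\Big\|\E\frac{1_{\gamma_i}}{\rho_i}\Big\|\le\Big\|\E\frac{1_{\gamma_i}}{t_ia_i}\Big\|+\E\Big\|\frac{1_{\gamma_i}}{R_i^{2/3}}\Big\|\le C.\]
Using independence and Lemma \ref{hls}(b), we see that the random variable
\[\sum_{i<j}\frac{\langle1_{\gamma_i},1_{\gamma_j}\rangle}{\rho_i\rho_j}+\sum_i\frac1{t_ib_i(\beta)}\sum_{x\in\gamma_i}\delta_x^{1-\beta}\]
has expectation at most $C$. Fix cycles for which it is at most $C$. Perturb their vertices slightly to get a link $L'$.

The $B_x$ are disjoint and lie in $B$, so $\sum\delta_x^3\le C$. Now (a) follows from H\"older's inequality
\[R_i\le\Big(\sum_{x\in\gamma_i}\delta_x^{1-\beta}\Big)^{\frac3{2+\beta}}\Big(\sum_{x\in\gamma_i}\delta_x^3\Big)^{\frac{\beta-1}{2+\beta}}.\]
By Lemma \ref{hls}, each bound in (b) holds on average over the directions of projection. After increasing $C$, all of them hold for one generic direction.
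\end{proof}

\section{The inequality}\label{upper}

\begin{proof}[Proof of the Addendum]
We may assume that all $\Phi_i\ne0$. For $L'$ as in Proposition \ref{good}, satellitability gives
\[|v(L')|=(t_1\cdots t_m)^k\,|I_v(\xi)|.\tag{2}\]

Suppose that $\alpha\ge1$, and take $\beta=\alpha$, so that $2+\beta=2d/k$. Lemma \ref{poly} with $r_i=R_i^{2/3}$ and $g_i=1$ yields
\[|v(L')|\le C\prod_iR_i^{2d/3}\le C\prod_i\big(t_ib_i(\alpha)\big)^k.\]
Comparing with (2), we see that the unknown numbers $t_i$ cancel, and we get the assertion.

Suppose that $\alpha\le1$, that is, $3k-2d\ge0$, and take $\beta=1$. The numbers $\rho_i$ may be less than $1$, so let $n_i=\lceil1/\rho_i\rceil$. Replace the $i$th component in the diagram of $L'$ by $n_i$ parallel copies, joined into one knot by $n_i-1$ additional crossings. The resulting diagram of a satellite $L''$ of $L'$ is $C$-admissible for
\[r_i=n_i\rho_i\ge1,\qquad g_i=R_i^{4/3}/\rho_i^2\ge1.\]
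We have $r_i\le n_it_ia_i$. Also $r_i\le2R_i^{2/3}$, because either $r_i=\rho_i$ or $r_i<2$. Therefore
\[r_i^3g_i=n_i^2\,r_iR_i^{4/3}\le2(n_iR_i)^2\le C\big(n_it_ib_i(1)\big)^2,\]
and so
\[r_i^{\,d}g_i^{\,d-k}=r_i^{\,3k-2d}\,(r_i^3g_i)^{d-k}\le C(n_it_i)^k\,a_i^{3k-2d}\,b_i(1)^{2(d-k)}.\]
Here $3k-2d=k(1-\alpha)$ and $2(d-k)=k\alpha$. Since $|v(L'')|=\prod_i(n_it_i)^k\,|I_v(\xi)|$ by (2), the assertion follows from Lemma \ref{poly}.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
The field $\xi_i$ vanishes near $\partial T_i$. So by Taylor's formula $|\xi_i|\le C\|\xi_i\|_j\,\delta^j$ for each $j$, whence $b_i(\beta)\le C[\xi_i]_\beta$. Also $a_i\le C\|\xi_i\|_0$. Thus the Addendum implies ($*$) for $\alpha=\alpha(v)$. Larger $\alpha$ follow, since $\|\xi_i\|_j\le C\|\xi_i\|_{j+1}$ for fields supported in $B$.
\end{proof}

\section{Linked coils}\label{sharp}

\begin{proposition}\label{coils}
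Let $v$ be as in Theorem \ref{main}. After renumbering the components, for each large integer $s$ there is a field $\xi$ modeled on a link such that
\[|I_v(\xi)|\ge c\,s^{2(d-k)},\qquad\|\xi_1\|_j\le C_js^j,\qquad\|\xi_i\|_j\le C_j\ \text{ for }i>1,\]
where $c>0$ and the $C_j$ do not depend on $s$. Hence {\rm($*$)} implies $\alpha k\ge2(d-k)$.
\end{proposition}

\begin{proof}
Consider singular links $S$ with $v(S)\ne0$ and with $d$ preimages of double points on the first component. Choose one with the most double points, and let $X$ be its chord diagram. Then $v$ vanishes on every singular link whose diagram properly contains $X$. Singular links with the same chord diagram are related by crossing changes. So $v$ equals $v(S)$ on every singular link with diagram $X$.

{\it Step 1: a fixed graph.} Take an unlink $(O_1,\dots,O_m)$ in $B$ and mark on it the chord ends of $X$. At each marked point attach an arc with a small oriented ring at its other end. For each chord with both ends on $O_1$ attach two {\it spare} rings to $O_1$ in the same way, inside a small ball which meets the rest of the graph in one arc of $O_1$. We draw this graph in a cubical lattice, with the rings being rectangles that lie in disjoint cubes. Let $H$ be a thin neighborhood of the graph.

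For each chord fix a finger move which makes one positive crossing change between its two rings. If the chord has spare rings, accompany this move by one negative crossing change between them, inside their ball. The moves are chosen disjoint, and those of the first kind avoid the small balls. For a set $Y$ of chords let $h_Y\colon H\to B$ be the embedding obtained by performing the moves of the chords in $Y$. These finitely many embeddings do not depend on $s$.

{\it Step 2: the links.} For $i>1$ let $K_i\subset H$ be the band sum of $O_i$ with its rings along the attaching arcs.

To define $K_1$, refine the lattice to mesh $1/(Ns)$, with $N$ large and fixed. Replace each ring on $O_1$ by $s^2$ coherently oriented lattice rectangles in $H$, lying in $s$ parallel planes, with $s$ nested rectangles in each plane, at intervals of $10$ lattice steps. Order these rectangles so that consecutive ones are neighbors. Join each to the next by deleting an edge from both and reconnecting the ends crosswise, using disjoint lattice paths with a bounded number of edges. This gives a coil which runs $s^2$ times along the ring. Let $K_1$ be the band sum of $O_1$ with all these coils along the attaching arcs. It is a lattice knot whose number of edges is of order $s^3$.

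Let $L_Y=h_Y(K_1,\dots,K_m)$. The spare rings only tie local knots, which do not affect $v$. The move of a chord with $e$ ends on $O_1$ amounts to $s^{2e}$ crossing changes of the link, counted with signs. Choosing one crossing for each chord always gives the chord diagram $X$, because each coil occupies a single arc of $K_1$. So by telescoping
\[\sum_Y(-1)^{|Y|}v(L_Y)=\pm\,s^{2d}\,v(S).\]
Hence $|v(L_Y)|\ge c\,s^{2d}$ for some $Y$.

{\it Step 3: the framing.} For a lattice $1$-cycle $A$ let $A^+$ be its translate by half the diagonal of a lattice cube. Write $K_1=A_0+A_1$, where $A_0$ is the sum of the rectangles. Then $A_1$ has $O(s^2)$ edges. We have $\lk(A_0,A_0^+)=0$, because any two rectangles involved lie in distinct parallel planes or in disjoint cubes. The sum of $|x|^{-2}$ over nonzero $x\in\Z^3$ with $|x|=O(s)$ is $O(s)$. So in the Gauss integral each edge of $A_1$ or $A_1^+$ contributes $O(s)$. Thus $\lk(K_1,K_1^+)=O(s^3)$.

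Assemble a smooth parametrized tube $S^1\times D^2$ along $K_1$ from rescaled copies of finitely many standard straight and bent pieces, one in the dual cube of each vertex. Its framing differs from that given by $K_1^+$ by $O(1)$ per piece, so it is also $O(s^3)$. The number of pieces is of order $s^3$. Hence we can make the framing zero by adding a bounded number of full twists to each piece, and the list of standard pieces remains finite.

The framing stays zero after applying $h_Y$. Indeed, a chord with both ends on $O_1$ adds $2s^4$ to it, and its spare rings subtract $2s^4$.

{\it Step 4: the field.} Fix a nonnegative $2$-form of integral $1$ supported in the interior of $D^2$. Multiply it by $s^{-2}$, pull it back to the tube, and transport it by $h_Y$. Let $\xi_1$ be the dual vector field. It is divergence-free, has flux $s^{-2}$, and its nonconstant orbits are parallels in the zero framing. By scaling, $\|\xi_1\|_j\le C_js^j$. For $i>1$ take a field $\xi_i$ of flux $1$ modeled on $h_Y(K_i)$ in $h_Y(H)$ and depending only on $Y$. Then $|I_v(\xi)|\ge c\,s^{2d}s^{-2k}$.
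\end{proof}

\section{Two- and three-component links}\label{conway}

\begin{proof}[Proof of Theorem \ref{many}(a)]
Let $v$ be of type $n$. By the theorems of Goussarov and Habiro (see \cite{Ha}), knots modulo $C_{n+1}$-moves form a group under connected sum, and $C_{n+1}$-moves preserve type $n$ invariants of links. So after tying a local knot in $K_2$ we can unknot it by $C_{n+1}$-moves. These are supported near trees, so they can be made to miss $K_1$. Neither $v$ nor $l=\lk(L)$ changes. Now $K_1$ lies in the solid torus complementary to $K_2$, so the link is an $(l,1)$-satellite of the positive Hopf link. Thus $v(L)$ is $l^k$ times the value of $v$ on the Hopf link.
\end{proof}

Let $L$ be a $3$-component link with Conway potential function $\Omega_L$. Put $\lambda=l_{12}l_{23}l_{13}$ and $\tau=u_1+u_2+u_3$, and expand
\[G_L(u)=\Omega_L\big(e^{l_{23}u_1},\,e^{l_{13}u_2},\,e^{l_{12}u_3}\big)=G_1+G_3+G_5+\dots\]
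into homogeneous terms. Only odd degrees occur, the coefficients are finite type invariants, and $G_1=2\lambda\tau$ (see \cite[\S3, \S5]{M}). Let $P_j$ be $G_1^j$ times the degree $2j$ part of $\log(G_L/G_1)$. Thus $P_1=G_3$, $P_2=G_1G_5-\frac12G_3^2$, and so on. Each $P_j$ is a polynomial in $G_1,G_3,\dots$, so it is defined for $\lambda=0$ as well. It is a form of degree $3j$ in $u$. Let $V_j$ be the span of all monomials $u_i^a\tau^{2j-a}$, where $i=1,2,3$ and $0\le a\le2j$.

\begin{proposition}\label{hier}
(a) If a linear function $f$ on forms of degree $3j$ vanishes on $\tau^jV_j$, then $f(P_j)$ is a $4j$-satellitable finite type invariant.

(b) Among these invariants with $j\le n$ there are at least $\sum_{j\le n}(2j-1)(j-1)$ algebraically independent ones.
\end{proposition}

\begin{proof}[Proof. (a)]
Let $L'$ be obtained by replacing $K_1$ with a satellite of winding number $p\ne0$. Let $\Pi$ be the $2$-component link formed by the pattern and the axis of its solid torus. Cimasoni's splicing formula \cite{Ci} gives
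\[\Omega_{L'}(x_1,x_2,x_3)=\Omega_L(x_1^p,x_2,x_3)\,\Omega_\Pi\big(x_1,\,x_2^{l_{12}}x_3^{l_{13}}\big).\]
In $L'$ the numbers $l_{12}$ and $l_{13}$ are multiplied by $p$. Hence
\[G_{L'}(u)=G_L(pu)\,g,\qquad g=\Omega_\Pi\big(e^{l_{23}u_1},\,e^{pl_{12}l_{13}(\tau-u_1)}\big).\]
Here $g$ is an even power series in $u_1$ and $\tau$ with constant term $p$. Let $g_j\in V_j$ be the degree $2j$ part of $\log(g/p)$. Taking logarithms, we get
\[P_j(L')=p^{4j}P_j(L)+(2p^2\lambda\tau)^jg_j.\]
This comes from a polynomial identity in $G_1,G_3,\dots$, so it holds also when $\lambda=0$. The other two components are treated in the same way. Thus $f(P_j)$ is $4j$-braidable, and Theorem \ref{class} applies.
\end{proof}

\begin{proof}[(b)]
Start with a link having all $l_{ij}=1$. For $a\in\Z^3$ choose a disk whose boundary has linking number $a_i$ with $K_i$, and tie the strands passing through it into a knot $J$. By the splicing formula this multiplies $G_L$ by $\nabla_J\big(2\sinh(a\cdot u)\big)$, where $\nabla_J$ is the Conway polynomial. There is a knot with $\nabla_J(z)=1+z^{2j}$. It adds to $\log(G_L/G_1)$ a series starting with $(2a\cdot u)^{2j}$.

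Truncated in degree $2n$, these increments span the space of even polynomials of degree at most $2n$ without constant term. So their finite sums are Zariski dense in it. The space $V_j$ is spanned by the $6j$ monomials $u_i^a\tau^{2j-a}$ with $a\ge1$. Hence its codimension among the forms of degree $2j$ is at least $\binom{2j+2}2-6j=(2j-1)(j-1)$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}(b)]
For $m=3$ use Proposition \ref{hier}. For $m>3$ apply $f(P_j)$ to the first three components and multiply it by $\prod l_{ab}^{2j}$, taken over all $a<b$ with $b>3$. The product is $2j(m-1)$-satellitable. Independence is seen on links with all $l_{ab}=1$.
\end{proof}

\begin{remark}
Substituting $z_i=2\sinh(l_{jk}u_i)$ into \cite[Corollary 8.4]{M} and comparing with \cite[Lemma 11.1]{M}, one finds
\[G_3\equiv8\,\om(L)\,u_1u_2u_3\pmod\tau.\]
Thus $\om$ belongs to the case $j=1$. For $\lambda\ne0$ it measures the first deviation of the surface $G_L=0$ from its tangent plane at the origin.
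\end{remark}

\section{Approximations of solenoids}\label{solenoids}

\begin{proof}[Proof of Theorem \ref{sol}]
Let $v$ be of type $n$. Choose disjoint open neighborhoods of the $m$ embedded solenoids, and let $U_0$ be their union. Below, the $i$th component of each link or singular link lies in the $i$th of these neighborhoods.

Given an open neighborhood $U_j\subset U_0$ of $\Lambda(\Sigma)$, choose an $r$ and a link $L_j$ such that $L_j\pi_r$ is very close to $\Lambda$ (see \cite[\S14]{M}). Extend $\pi_r\Lambda^{-1}$ to a map $\bar\pi$ from a neighborhood of $\Lambda(\Sigma)$ to $mS^1$. On a smaller neighborhood $U_{j+1}\subset U_j$, the linear homotopy from the inclusion to $L_j\bar\pi$ stays in $U_j$.

We claim that for $j=0,\dots,n$ the invariant $v$ vanishes on singular links in $U_j$ with more than $n-j$ double points. For $j=0$ this is the definition of type $n$. Assume it for some $j<n$, and let $S\subset U_{j+1}$ have at least $n-j$ double points. As a graph, $S$ is homotopic within $U_j$ into a tubular neighborhood of $L_j$. So it can be taken there by isotopies and crossing changes within $U_j$. By the induction hypothesis these preserve $v(S)$. All resolutions of the resulting singular link are satellites of $L_j$ with the same winding numbers, so $v$ has the same value on them. There is at least one double point, and hence $v(S)=0$.

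The case $j=n$ says that $v$ is invariant under homotopy within $U_n$. Let $\eps$ be such that $U_n$ contains the $\eps$-neighborhood of $\Lambda(\Sigma)$. Suppose that $L\pi_r$ and $L'\pi_{r'}$ are $\eps$-close to $\Lambda$, where $r'\ge r$. Since $\pi_{r'}$ is onto, $L'$ is linearly homotopic within $U_n$ to the composition of $L$ with the coverings from stage $r'$ to stage $r$. A small perturbation of this composition is a satellite of $L$. Therefore $v(L')=(q_{r'}/q_r)^kv(L)$.

Finally, an embedding that is $\eps/2$-close to $\Lambda$ gives the same value, because its close approximations are $\eps$-close to $\Lambda$.
\end{proof}

\end{document}
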